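\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{formula}{Formula}
\newtheorem*{lemma}{Lemma}
\newcommand{\proj}{\mathbb{P}^1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CY}{\mathcal{CY}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}_{(d)}}
\newcommand{\Lv}{\Lambda^{\vee}}
\newcommand{\Add}[1]{\overline{\mathcal{A}}^{#1}_{dd}}

\begin{document}
\title{Evaluating tautological classes without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ``master'' relation of Bertram, Cavalieri and Todorov links one-part Hurwitz numbers, $\lambda_g\lambda_{g-1}$ integrals on spaces of admissible covers, and the invariants of the Calabi-Yau cap. Its original proof rests on two localization computations. We give a proof with no fixed loci and no $\psi$ classes. One equivariant integral, depending on a parameter, interpolates between the Hurwitz numbers and the cap. It satisfies a first order linear differential equation, whose solution is the relation (Theorem \ref{rel}). The same device evaluates the cap, and so recovers a formula of Bryan and Pandharipande (Theorem \ref{bp}).
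\end{abstract}

\section*{Introduction}

Identities between Hurwitz numbers and Hodge integrals are usually found by Atiyah-Bott localization on a space of maps to $\proj$. The normal bundles of the fixed loci bring in $\psi$ classes, and when these do not belong in the answer, a second argument is needed to remove them. The following theorem was first proved in this way.

\begin{theorem}[\cite{BCT}, Thm 0.1]\label{rel}
For every $d\geq 1$,
$$\CY(u)=\frac{(-1)^{d-1}d!}{d^{d}}\,\cH(u)\,e^{d\cD(u)},$$
where
\begin{description}
\item[$\cH(u)$] records the one-part simple Hurwitz numbers of degree $d$ (section \ref{hur});
\item[$\cD(u)$] records the integrals of $\lambda_g\lambda_{g-1}$ over the spaces $\Add{g}$ of covers with two points of full ramification (section \ref{la});
\item[$\CY(u)$] records the fully ramified degree $d$ invariants of the Calabi-Yau cap (section \ref{cap}).
\end{description}
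\end{theorem}

Bertram, Cavalieri and Todorov localize the cap and meet all the integrals $\lambda_g\lambda_{g-k}\psi^{k-1}$ on $\Add{g}$. They sum these to an exponential by the main theorem of \cite{Cav08}, which is proved by localizing a second family of integrals and solving a recursion.

We obtain the exponential directly. On each simple branch point we impose the equivariant condition
$$[0]-s[\infty].$$
At $s=1$ this is no condition at all, and we have the cap. At $s=0$ it fixes the branch points, and we have a Hurwitz number. The derivative in $s$ sends one branch point to $\infty$, which is a boundary divisor, and for dimension reasons the only new integral on that divisor is $\lambda_g\lambda_{g-1}$. The whole proof is section \ref{master}. It uses Mumford's relation and the splitting of covers at a node, both of which the original proof also needs. It uses neither the localization theorem nor the theorem of \cite{Cav08}.

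\medskip

The series $\cD(u)$ is of interest because the loci of covers with two points of full ramification give proportional classes in $R^{g-2}(\mathcal{M}_g)$ (\cite{Loo}), and $\cD(u)$ measures their ratios. Bryan and Pandharipande found its value, building on computations of Looijenga and Faber.

\begin{theorem}[\cite{BP}, Thm 6.5]\label{bp}
$$\cD(u)=\ln\left(\frac{d\sin(u/2)}{\sin(du/2)}\right).$$
\end{theorem}

In \cite{BCT} this is deduced from Theorem \ref{rel} and closed formulas for $\cH(u)$ and $\CY(u)$. The formula for $\CY(u)$ comes from \cite{Cav07}, where it is proved by localization together with the Hodge integral computations of \cite{FaP} and \cite{ELSV}. In section \ref{closed} we derive it by differentiating in $s$ once more. The only evaluation we then quote is the character-theoretic one of $\cH(u)$. Theorem \ref{rel} does not depend on that section.

\medskip

\noindent\textbf{Earlier work:} Our integrand, its linearization, the vanishing caused by a zero weight and the use of Mumford's relation are taken from \cite{BCT}, and follow the practice of \cite{FaP}. Isolating Hurwitz numbers by equivariant conditions on the branch points is an idea of \cite{FnP} and \cite{GV}, and the filtration in (\ref{filt}) is familiar from \cite{ELSV}. The closest precedents for our differential equation are \cite{Cav08}, where one simple branch point is constrained, the rubber calculus of \cite{BP}, and the cut-and-join equation of Liu, Liu and Zhou \cite{LLZ}, who vary the linearization and localize along the branch morphism. What we add is the interpolation in $s$, which takes the place of localization. General methods for integrals on admissible covers are now available through wall-crossing (\cite{NSS}) and Grothendieck-Riemann-Roch (see \cite{LMN}); we need neither.

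\section{The Generating Functions}

We keep the conventions of \cite{BCT} for the three series. Chow groups have rational coefficients. Admissible covers are those of \cite{ACV}, with all branch points marked. Their moduli stacks are smooth and proper, and are flat and quasi-finite over the moduli of marked targets.

The Hodge bundle $\E$ has fibre $H^1(C,\cO_C)^*$ at a cover with source $C$. Its Chern classes are the $\lambda_k$, and in genus $g$ we put
$$\Lv(a):=a^g-\lambda_1a^{g-1}+\dots+(-1)^g\lambda_g .$$
Mumford's relation (\cite{Mum}, \S5) says that
\begin{equation}\label{mum}
c(\E)c(\E^*)=1,\qquad\text{that is,}\qquad \Lv(1)\Lv(-1)=(-1)^g .
\end{equation}

\subsection{Simple Hurwitz Numbers}\label{hur}

Let $H^g_{(d)}$ count the degree $d$, genus $g$ covers of $\proj$ that are fully ramified over $\infty$ and simply ramified over $2g+d-1$ other given points, each with weight $1/|\mathrm{Aut}|$. Set
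$$\cH(u):=\sum_{g\geq0}(-1)^gH^g_{(d)}\frac{u^{2g+d-1}}{(2g+d-1)!}.$$
The following evaluation is used only in the last step of the proof of Theorem \ref{bp}.

\begin{formula}[\cite{SSV}, Thm 6]\label{Hd}
$$\cH(u)=\frac{\bigl(2\sin(du/2)\bigr)^{d-1}}{d\cdot d!}.$$
\end{formula}

\noindent\textbf{Remark:} This is Frobenius' formula. Only the hook characters of $S_d$ are non-zero on a $d$-cycle, and they give
$$H^g_{(d)}=\frac1{d\cdot d!}\sum_{k=0}^{d-1}(-1)^k\binom{d-1}{k}\left(\frac{d(d-1-2k)}2\right)^{2g+d-1}.$$

\subsection{$\lambda_g\lambda_{g-1}$ Integrals}\label{la}

For partitions $\mu,\eta$ of $d$ and $m\geq1$, let $A^m_{\mu\eta}$ be the stack of possibly disconnected admissible covers of curves in $\overline{\mathcal M}_{0,m+2}$, with profiles $\mu$ and $\eta$ over two of the marks and simple ramification over the other $m$. It has dimension $m-1$.

A cover with a point of full ramification is connected. By Riemann-Hurwitz, $A^m_{(d)(d)}$ is empty for odd $m$, and $\Add{g}:=A^{2g}_{(d)(d)}$ parametrizes covers of genus $g$. Set
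$$D^g:=\int_{\Add{g}}\lambda_g\lambda_{g-1},\qquad \cD(u):=\sum_{g\geq1}D^g\frac{u^{2g}}{(2g)!}.$$

\subsection{The CY Cap}\label{cap}

Let $Y^n$ be the space of genus $0$, degree $1$ stable maps $c:(T,x_0,\dots,x_n)\to\proj$ with $c(x_0)=\infty$. It is smooth and projective of dimension $n$. Let $X^n_\eta\to Y^n$ be the stack of possibly disconnected admissible covers $C\to T$ with profile $\eta$ over $x_0$ and simple ramification over $x_1,\dots,x_n$. Write $\pi$ for the projection from the universal source curve, $f$ for the composite $C\to T\to\proj$, and
$$b_j:=c(x_j):X^n_\eta\to\proj\qquad(1\le j\le n)$$
for the positions of the simple branch points.

The stack $X^n_{(d)}$ is empty unless $n=2g+d-1$, where $g\ge0$ is the genus of $C$. In that case $(b_1,\dots,b_n)$ has degree $H^g_{(d)}$ over $(\proj)^n$. Set
$$CY^g:=\int_{X^{2g+d-1}_{(d)}}c_g(\E^*)\,c_{g+d-1}\bigl(R^1\pi_*f^*\cO(-1)\bigr),$$
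$$\CY(u):=\sum_{g\geq0}CY^g\frac{u^{2g+d-1}}{(2g+d-1)!}.$$

\noindent\textbf{Remark:} In \cite{BCT} the point $c(x_0)$ moves, and the integrand has an extra factor $ev_{(d)}^*(\infty)$. The map $ev_{(d)}$ is $PGL_2$-equivariant, hence smooth, and its fibre over $\infty$ is $X^n_{(d)}$. So the two definitions agree.

\section{Proof of Theorems}

\subsection{The Master Relation}\label{master}

\subsubsection{The set-up}

Let $\mathbb C^*$ act on $\proj$ with tangent weights $\hbar$ at $0$ and $-\hbar$ at $\infty$, and on $X^n_\eta$ by composition with $c$. The action leaves $C\to T$ untouched, so $\E$ is canonically linearized and (\ref{mum}) holds equivariantly. Equivariant integration is $\mathbb Q[\hbar]$-linear, and we set $\hbar=1$ throughout. On a proper stack of dimension $n$, a class of degree $n$ has its ordinary integral, and a class of smaller degree has integral $0$. The classes of the two fixed points of $\proj$ satisfy
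\begin{equation}\label{points}
[0]-[\infty]=1,\qquad [0]|_\infty=0,\qquad [\infty]|_\infty=-1 .
\end{equation}

The ideal sheaves of these points give two linearizations of $\cO(-1)$:
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
$M$ & weight at $0$ & weight at $\infty$ & $R^1\pi_*f^*M$\\
\hline\hline
$\cO(-[0])$ & $-1$ & $0$ & $V$\\
\hline
$\cO(-[\infty])$ & $0$ & $1$ & $W$\\
\hline
\end{tabular}
\end{center}
Every connected component of $C$ maps onto $\proj$, so $H^0(C,f^*M)=0$. Hence $V$ and $W$ are vector bundles, and $V$ is $W$ twisted by the weight $-1$. We write $e(\cdot)$ for the equivariant Euler class. Note that $\Lv(a)$ is the Euler class of $\E^*$ twisted by the weight $a$.

For a non-empty $S\subset\{1,\dots,n\}$ of size $m$, consider the divisor $Y^{n-m}\times\overline{\mathcal M}_{0,m+2}$ in $Y^n$ where a tail attached at $\infty$ carries $x_0$ and the $x_j$ with $j\in S$. Let $\Delta_S$ be its pull-back to $X^n_\eta$. At a general point of this divisor in $Y^n$, the function $1/b_j$ is a smoothing parameter for the node, for any $j\in S$. Thus, as invariant divisors,
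\begin{equation}\label{div}
b_j^*[\infty]=\sum_{S\ni j}\Delta_S .
\end{equation}

Cutting at the node separates a cover in $\Delta_S$ into a cover $C_1$ of the parametrized side and a cover $C_2$ of the tail. The standard splitting formula (\cite{Li}; see \cite{Cav07}, \S1.1) says that cutting pushes the cycle $\Delta_S$ forward to
\begin{equation}\label{split}
\sum_{\mu\vdash d}z(\mu)\,[X^{n-m}_\mu\times A^m_{\mu\eta}],
\end{equation}
where $z(\mu)$ is the order of the centralizer of a permutation of type $\mu$. Indeed, by flatness over $Y^n$ the coefficient is found by counting nearby smooth covers. These arise by identifying $C_1$ with $C_2$ over the vanishing circle, which can be done in $z(\mu)$ ways. The torus acts trivially on $A^m_{\mu\eta}$.

\subsubsection{The strategy}

On every $X^n_\eta$ define
$$\Gamma_s:=\prod_{j=1}^n b_j^*\bigl([0]-s[\infty]\bigr).$$

\begin{lemma}
Let $\xi$ be an equivariant class on $X^n_\eta$ whose restriction to each $\Delta_S$ is pulled back from classes $\xi_{m,\mu}$ on the products in (\ref{split}), where $m=|S|$. Then
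$$\partial_s\int_{X^n_\eta}\xi\,\Gamma_s=-\sum_{m=1}^n\binom nm\, m\,s^{m-1}\sum_{\mu\vdash d}z(\mu)\int_{X^{n-m}_\mu\times A^m_{\mu\eta}}\xi_{m,\mu}\,\Gamma_s ,$$
where on the right $\Gamma_s$ comes from the first factor.
\end{lemma}

\begin{proof}
By (\ref{div}), the derivative of the $j$-th factor of $\Gamma_s$ is $-\sum_{S\ni j}\Delta_S$. So each $\Delta_S$ appears $m$ times. On $\Delta_S$ the other $m-1$ factors indexed by $S$ equal $s$, by (\ref{points}), and the factors not indexed by $S$ form the class $\Gamma_s$ of $X^{n-m}_\mu$. There are $\binom nm$ sets of size $m$. Now apply (\ref{split}).
\end{proof}

We apply the Lemma to the integrand of the cap. Fix a weight $a$; Theorem \ref{rel} needs only $a=1$. With $n=2g+d-1$, set
$$P_g(s):=\int_{X^n_{(d)}}\Lv(a)\,e(V)\,\Gamma_s,\qquad \mathcal P(s,u):=\sum_{g\geq0}P_g(s)\frac{u^n}{n!}.$$
We have $\Gamma_1=1$ by (\ref{points}), and $\Lv(a)e(V)$ has degree $n$. Therefore
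\begin{equation}\label{one}
\mathcal P(1,u)=\CY(u).
\end{equation}
It remains to compute $\partial_s\mathcal P$ and $\mathcal P(0,u)$.

\subsubsection{The contributing divisors}

On $\Delta_S$ the curves $C_1$ and $C_2$ meet in $\ell(\mu)$ nodes, and $f$ contracts $C_2$ to $\infty$. For either bundle $M$ in the table, the normalization sequence gives
\begin{equation}\label{norm}
\begin{split}
0\to H^0(\cO_{C_2})\otimes M_\infty\to M_\infty^{\oplus\ell(\mu)}&\to H^1(C,f^*M)\\
&\to H^1(C_1,f^*M)\oplus\bigl(H^1(\cO_{C_2})\otimes M_\infty\bigr)\to0 .
\end{split}
\end{equation}
Here we have ordered the nodes by passing to a finite \'etale cover, which is harmless with rational coefficients.

Take $\eta=(d)$ and $M=\cO(-[0])$. Then $C_2$ is connected and $M_\infty$ has weight $0$, so $V$ contains an equivariantly trivial bundle of rank $\ell(\mu)-1$. Hence $e(V)=0$ unless $\mu=(d)$.

If $\mu=(d)$, then $z(\mu)=d$ and $m=2h$, where $h$ is the genus of $C_2$. The Hodge bundle is the sum of those of $C_1$ and $C_2$. By (\ref{norm}), the integrand $\Lv(a)e(V)$ is the product of the same integrand in genus $g-h$ with the class $\Lv(a)\Lv(0)$ on $\Add{h}$. Since $\Add{h}$ has dimension $2h-1$,
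$$\int_{\Add{h}}\Lv(a)\Lv(0)=-a\int_{\Add{h}}\lambda_h\lambda_{h-1}=-aD^h .$$
The Lemma now reads
$$P_g'(s)=ad\sum_{h=1}^g\binom{2g+d-1}{2h}\,2h\,s^{2h-1}D^h\,P_{g-h}(s),$$
or, in generating function form,
$$\boxed{\ \partial_s\mathcal P(s,u)=ad\;\partial_s\bigl(\cD(su)\bigr)\,\mathcal P(s,u).\ }$$
So $\mathcal P(s,u)e^{-ad\cD(su)}$ is independent of $s$, and (\ref{one}) gives
\begin{equation}\label{flow}
\CY(u)=\mathcal P(0,u)\,e^{ad\cD(u)} .
\end{equation}

\subsubsection{The relation}

The class $\Gamma_0=\prod b_j^*[0]$ is supported where all $b_j=0$. To compute $P_g(0)$ we therefore need the integrand only on the open set $U$ where no $b_j$ equals $\infty$.

Over $U$ there is no tail at $\infty$, and $f^*[\infty]=d\cdot p$, where $p$ is the point of full ramification. Let $K$ be the cotangent line to $C$ at $p$. Then $K^{\otimes d}\cong T^*_\infty\proj$, so $c_1(K)=1/d$. None of the sheaves
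$$\cO_C(-dp)\subset\dots\subset\cO_C(-2p)\subset\cO_C(-p)$$
has a non-zero section, the successive quotients are $K^{\otimes(d-1)},\dots,K$, and $H^1(\cO_C(-p))=H^1(\cO_C)$. Thus, in equivariant $K$-theory,
\begin{equation}\label{filt}
W|_U=\E^*+K+K^{\otimes2}+\dots+K^{\otimes(d-1)} .
\end{equation}
Twisting by the weight $-1$ gives
\begin{equation}\label{eV}
e(V)|_U=\Lv(-1)\prod_{k=1}^{d-1}\Bigl(\frac kd-1\Bigr)=\frac{(-1)^{d-1}d!}{d^d}\,\Lv(-1).
\end{equation}

Now take $a=1$. By (\ref{mum}) and (\ref{eV}), the integrand $\Lv(1)e(V)$ is the constant $(-1)^{g+d-1}d!/d^d$ on $U$. Also $\int\Gamma_0$ is the degree of $(b_1,\dots,b_n)$, which is $H^g_{(d)}$. Hence
$$\mathcal P(0,u)=\frac{(-1)^{d-1}d!}{d^d}\,\cH(u),$$
and (\ref{flow}) is Theorem \ref{rel}.\qed

\medskip

\noindent\textbf{Remark:} For $d=2$ one has $H^g_{(2)}=1/2$ and $D^1=1/4$. We get $P_0=-\frac14$ and $P_1(s)=\frac14-\frac38s^2$. So $CY^0=-\frac14$ and $CY^1=-\frac18$, in agreement with the known series $-\frac12\tan(u/2)$.

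\subsection{The Closed Formulas}\label{closed}

To deduce Theorem \ref{bp} we need the value of the cap. We now let the degree vary, and write $\CY_d$ for the series in degree $d$.

\begin{formula}[\cite{Cav07}]\label{CY}
$$\CY_d(u)=\frac{(-1)^{d-1}}{d}\,\frac{\bigl(2\sin(u/2)\bigr)^d}{2\sin(du/2)}.$$
\end{formula}

We prove this by applying the Lemma to $\beta:=c(\E)e(W)$, summed over all profiles. With $i=\sqrt{-1}$ and $q=e^{-iu}$, set
$$Q_d(s):=\sum_{n\geq0}\frac{(iu)^n}{n!}\sum_{\eta\vdash d}\int_{X^n_\eta}\beta\,\Gamma_s .$$

\subsubsection{The contributing divisors}

On $\Delta_S$, let subscripts refer to $C_1$ and $C_2$. The Hodge bundle differs from $\E_1\oplus\E_2$ by trivial factors, so $c(\E)=c(\E_1)c(\E_2)$. This time $M_\infty$ has weight $1$, so (\ref{norm}) gives $e(W)=e(W_1)c(\E_2^*)$. By (\ref{mum}), applied to each connected component of $C_2$, the class $\beta$ restricts to the class $\beta$ of the factor $X^{n-m}_\mu$.

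Only zero-dimensional factors $A^m_{\mu\eta}$ can then contribute, so $m=1$. Counting pairs consisting of a permutation of type $\mu$ and a transposition, we find for every $\mu$
$$z(\mu)\sum_{\eta\vdash d}\deg A^1_{\mu\eta}=z(\mu)\cdot\frac1{d!}\cdot\frac{d!}{z(\mu)}\binom d2=\binom d2 .$$
The Lemma gives $\partial_sQ_d=-iu\binom d2Q_d$, which is the component of a cut-and-join equation along the trivial representation. Therefore
\begin{equation}\label{Q}
Q_d(1)=q^{\binom d2}Q_d(0).
\end{equation}

\subsubsection{The two ends}

Let $Q^\circ_d(s)$ be the part of $Q_d(s)$ that comes from connected covers. Given any cover, order its connected components, and for each one forget the simple branch points of the others and stabilize. This defines a birational map to a product of spaces of connected covers. Stabilization contracts only rational tails and bridges on which $f$ is constant. So $\E$ and $W$ are the direct sums of the corresponding bundles on the factors, and $\beta\,\Gamma_s$ is multiplicative. The exponential formula follows:
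\begin{equation}\label{exp}
1+\sum_{d\geq1}Q_d(s)x^d=\exp\sum_{d\geq1}Q^\circ_d(s)x^d .
\end{equation}
Consider now connected covers of genus $g$ and profile $\eta$, so that $n=2g+d-2+\ell(\eta)$.

\begin{description}
\item[$s=1$:] The terms of $\beta$ have degree at most $2g+d-1$. Only $\eta=(d)$ contributes, through the term $\lambda_ge(W)$, whose integral is $(-1)^gCY^g$. Thus
$$Q^\circ_d(1)=i^{d-1}\CY_d(u).$$

\item[$s=0$:] Again we may work on $U$, where $f^{-1}(\infty)$ is a finite scheme with $\ell(\eta)$ points. The ideal sheaf sequence of this scheme embeds $H^0(\cO_{f^{-1}(\infty)})/\mathbb C$ in $W$. The locally constant functions give a subbundle of rank $\ell(\eta)-1$, equivariantly trivial once the points are ordered. So $e(W)=0$ on $U$ unless $\eta=(d)$. In that case (\ref{filt}) and (\ref{eV}) give
$$\beta|_U=(-1)^g\Lv(-1)\cdot\frac{d!}{d^d}\,\Lv(0)=(-1)^{g+d-1}\Lv(0)\,e(V)|_U .$$
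By (\ref{flow}) with $a=0$, the integral of $\Lv(0)e(V)\Gamma_0$ is $CY^g$. Thus
$$Q^\circ_d(0)=(-i)^{d-1}\CY_d(u).$$
\end{description}

\subsubsection{The relations}

Put $y_d:=(-i)^{d-1}\CY_d(u)$, so that $y_1=1$. Writing $[x^d]$ for the coefficient of $x^d$, equations (\ref{Q}) and (\ref{exp}) become
\begin{equation}\label{rec}
[x^d]\exp\sum_{k\ge1}(-1)^{k-1}y_kx^k=q^{\binom d2}\,[x^d]\exp\sum_{k\ge1}y_kx^k .
\end{equation}
For $d\geq2$ this expresses $\bigl((-1)^{d-1}-q^{\binom d2}\bigr)y_d$ in terms of $y_1,\dots,y_{d-1}$. The coefficient is a non-zero series in $u$, so (\ref{rec}) has at most one solution with $y_1=1$. A solution is supplied by Euler's identities in $\mathbb Q(q)[[x]]$:
\begin{align*}
F(x):=\exp\sum_{k\geq1}\frac{x^k}{k(1-q^k)}&=\sum_{d\geq0}\frac{x^d}{(1-q)\cdots(1-q^d)},\\
G(x):=\exp\sum_{k\geq1}\frac{(-1)^{k-1}x^k}{k(1-q^k)}&=\sum_{d\geq0}\frac{q^{\binom d2}x^d}{(1-q)\cdots(1-q^d)}.
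\end{align*}
These follow by comparing coefficients in $F(qx)=(1-x)F(x)$ and $G(x)=(1+x)G(qx)$. Replacing $x$ by $(1-q)x$, we conclude that
$$y_d=\frac{(1-q)^d}{d(1-q^d)}=\frac{i^{d-1}}{d}\,\frac{\bigl(2\sin(u/2)\bigr)^d}{2\sin(du/2)},$$
which is Formula \ref{CY}.

Finally, substituting Formulas \ref{Hd} and \ref{CY} in Theorem \ref{rel} gives
$$\boxed{\ e^{d\cD(u)}=\left(\frac{d\sin(u/2)}{\sin(du/2)}\right)^{d}.\ }$$
Both sides have constant term $1$, and taking logarithms proves Theorem \ref{bp}.\qed

\end{document}
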